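\documentclass{article}

\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\llangle}{\langle\hspace{-2.5pt}\langle}
\newcommand{\rrangle}{\rangle\hspace{-2.5pt}\rangle}
\newcommand{\mf}[2]{\llangle[#1],[#2]\rrangle}
\newcommand{\dq}[2]{d_{\mathbb{R}^d/G}([#1],[#2])}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}

\title{Nearly optimal bilipschitz invariants from convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cahill, Iverson, Mixon, and Willey proved that a max filter bank followed by a linear map can come arbitrarily close to the Euclidean distortion of the orbit space for (a) planar rotations, (b) real phase retrieval, and (c) finite reflection groups.
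We give a short, elementary proof of their theorem.
The main observation is that nonnegative combinations of max filters are convex, and a convex function that is uniformly close to a smooth function is also close to it in Lipschitz norm.
As a result, we never differentiate a max filter, and we need no spherical harmonics.
The argument does not require the group to be finite, and it extends the theorem to complex phase retrieval.
\end{abstract}

\section{Introduction}

\subsection{Bilipschitz invariant theory}

Let $G$ be a closed subgroup of $\operatorname{O}(d)$, and write $[x]$ for the orbit of $x\in\mathbb{R}^d$.
The orbits form a metric space $\mathbb{R}^d/G$ under
\[
\dq{x}{y}:=\min_{g\in G}\|x-gy\|.
\]
Every $G$-invariant map $f$ from $\mathbb{R}^d$ to a Hilbert space descends to a map $f^\downarrow$ on $\mathbb{R}^d/G$.
Let $\alpha(f^\downarrow)$ and $\beta(f^\downarrow)$ be the infimum and supremum of
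\[
\frac{\|f(x)-f(y)\|}{\dq{x}{y}}
\]
over all pairs with $[x]\neq[y]$.
The \textbf{distortion} of $f^\downarrow$ is $\dist(f^\downarrow):=\beta(f^\downarrow)/\alpha(f^\downarrow)$, taken to be infinite unless both constants lie in $(0,\infty)$.
Its infimum over all such $f$ is the \textbf{Euclidean distortion} $c_2(\mathbb{R}^d/G)$.
Maps of small distortion allow one to run Euclidean algorithms on data that is only defined up to symmetry; see Section~2 in~\cite{CIM}.

We will approximate the following optimal embeddings.
Each is \textbf{positively homogeneous}, that is, $h(cx)=ch(x)$ for all $c\geq0$, and in particular, $h(0)=0$.

\begin{proposition}
\label{prop.optimal}
Each map $h$ below is $G$-invariant and satisfies $\dist(h^\downarrow)=c_2(\mathbb{R}^d/G)<\infty$.
\begin{itemize}
\item[(a)]
\emph{Planar rotations} (Example~18 and Corollary~38 in~\cite{CIM}).
Here $G$ is the group of $r$th roots of unity acting on $\mathbb{C}\cong\mathbb{R}^2$, with $r\geq2$, and
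\[
h(x)=\|x\|\cdot\Big(\cos\tfrac{\pi}{2r},\ \big(\tfrac{x}{\|x\|}\big)^r\sin\tfrac{\pi}{2r}\Big)\in\mathbb{R}\times\mathbb{C}\cong\mathbb{R}^3.
\]
\item[(b)]
\emph{Real phase retrieval} (Example~16 and Corollary~36 in~\cite{CIM}).
Here $G=\{\pm I\}$, $d\geq2$, and
\[
h(x)=\frac{xx^\top}{\|x\|}\in\mathbb{R}^{d\times d}_{\operatorname{sym}}\cong\mathbb{R}^{\binom{d+1}{2}},
\]
where symmetric matrices carry the Frobenius norm.
\item[(c)]
\emph{Reflections} (Lemma~8 in~\cite{MP}).
Here $G$ is a finite reflection group with closed Weyl chamber $W$, and $h(x)\in\mathbb{R}^d$ is the unique point of $[x]\cap W$.
In this case, $\|h(x)-h(y)\|=\dq{x}{y}$ for all $x$ and $y$.
\end{itemize}
\end{proposition}

\subsection{Max filtering and main result}

The \textbf{max filter}~\cite{CIMP} with \textbf{template} $y\in\mathbb{R}^d$ is the function
\[
x\longmapsto\mf{x}{y}:=\max_{g\in G}\langle x,gy\rangle.
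\]
It is $G$-invariant and positively homogeneous, and as a maximum of linear functionals, it is convex.
Templates $y_1,\ldots,y_m$ determine a \textbf{max filter bank} $\Phi\colon[x]\mapsto(\mf{x}{y_j})_{j=1}^m$.
On their own, max filter banks can stay bounded away from the Euclidean distortion, both for phase retrieval~\cite{XXX} and for reflection groups~\cite{MP}; see also~\cite{Tsoukanis} for random templates.
Cahill, Iverson, Mixon, and Willey showed that one linear layer removes this obstruction.

\begin{theorem}[Main result, Theorem~3 in~\cite{CIMW}]
\label{thm.main}
Suppose $G\leq\operatorname{O}(d)$ and $n$ satisfy one of the following:
\begin{itemize}
\item[(a)] $d=2$, $G$ is a nontrivial finite subgroup of $\operatorname{SO}(2)$, and $n=3$;
\item[(b)] $G=\{\pm I\}$ and $n=\binom{d+1}{2}$;
\item[(c)] $G$ is a finite reflection group and $n=d$.
\end{itemize}
Then for every $\epsilon>0$, there are a positive integer $m$, a max filter bank $\Phi\colon\mathbb{R}^d/G\to\mathbb{R}^m$, and a linear map $L\colon\mathbb{R}^m\to\mathbb{R}^n$ with
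\[
\dist(L\circ\Phi)\leq c_2(\mathbb{R}^d/G)+\epsilon.
\]
In case (c), this holds with $\epsilon=0$ and $m=d$.
\end{theorem}

The proof in~\cite{CIMW}, which is the only one we are aware of, handles (a) and (b) by writing $h$ as an integral of max filters and approximating the integral by a finite sum in Lipschitz norm.
We keep this plan, along with the final perturbation estimate and the linear algebra for (c).
What changes is the two steps that take up most of that proof.

First, to control the Lipschitz error, \cite{CIMW} applies Rademacher's theorem, differentiates under the integral sign, and estimates the measure of the region near the Voronoi walls where the gradients of max filters jump.
We replace all of this by a convexity lemma, after which the trivial uniform error bound suffices.
Second, to obtain the integral in case (b), \cite{CIMW} shows that every even polynomial on the sphere has such a representation, using zonal harmonics, Gegenbauer polynomials, and the Rodrigues formula.
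Only quadratics are needed, and for these we read off the answer from two moments of a Gaussian.

The longer argument does yield information that Theorem~\ref{thm.main} does not record, namely, a better rate of approximation and a comparison of several function spaces (Theorem~5 in~\cite{CIMW}).
We do not reprove those.
On the other hand, our argument applies to an infinite group that was left open there; see Theorem~\ref{thm.complex}.

\subsection{Convex approximation and proof of main result}

Write $\|f\|_{\Lip}$ for the Lipschitz constant of a function $f$ on $\mathbb{R}^d$.
Uniform approximation gives no control of this quantity in general, but it does when the approximant is convex.

\begin{lemma}
\label{lem.convex}
Let $p\colon\mathbb{R}^d\to\mathbb{R}$ be positively homogeneous and continuously differentiable on $\mathbb{R}^d\setminus\{0\}$.
For every $\eta>0$, there exists $\gamma>0$ such that every convex, positively homogeneous $f\colon\mathbb{R}^d\to\mathbb{R}$ satisfies
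\[
|f(x)-p(x)|\leq\gamma\|x\|\quad\forall\,x\in\mathbb{R}^d
\qquad\Longrightarrow\qquad
\|f-p\|_{\Lip}\leq\eta.
\]
\end{lemma}

This is a homogeneous form of a classical principle: when convex functions converge to a differentiable limit, their subgradients converge too (Theorems~24.5 and~25.7 in~\cite{Rockafellar}).
We prove it directly in Section~\ref{sec.convex}.

Next, let $\omega$ be the uniform probability measure on the unit sphere $S^{d-1}$.
For a continuous scalar- or vector-valued weight $w$ on $S^{d-1}$, define
\[
Tw(x):=\int_{S^{d-1}}w(y)\,\mf{x}{y}\,d\omega(y)
\qquad(x\in\mathbb{R}^d).
\]

\begin{lemma}
\label{lem.integral}
In cases (a) and (b) of Proposition~\ref{prop.optimal}, there are a constant $\lambda>0$ and a continuous map $q\colon S^{d-1}\to\mathbb{R}^n$ such that
\[
T1=\lambda\|\cdot\|
\qquad\text{and}\qquad
Tq=h.
\]
\end{lemma}

Section~\ref{sec.integral} gives explicit formulas for $q$.
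Its coordinates change sign, but the first identity allows us to shift them to be nonnegative without losing smoothness.
With this, we can prove the theorem.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
We start with (c), which includes the case $d=1$ of (b).
The chamber $W$ has nonempty interior, so it contains a basis $y_1,\ldots,y_d$ of $\mathbb{R}^d$.
Since $h(y_j)=y_j$ and $\|h(x)\|=\|x\|$, expanding both sides of $\|h(x)-y_j\|^2=\dq{x}{y_j}^2$ gives $\langle h(x),y_j\rangle=\mf{x}{y_j}$.
Thus the bank with these templates is $\Phi=Y\circ h^\downarrow$, where $Y$ is the invertible matrix with rows $y_j^\top$.
Taking $L:=Y^{-1}$ gives $L\circ\Phi=h^\downarrow$.

Now consider (a) and (b) with $d\geq2$.
Given $\delta>0$, partition $S^{d-1}$ into finitely many Borel sets $S_1,\ldots,S_m$ of diameter at most $\delta$, pick templates $y_j\in S_j$, and define
\[
\widehat{T}w(x):=\sum_{j=1}^m\bigg(\int_{S_j}w\,d\omega\bigg)\,\mf{x}{y_j}.
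\]
For $y\in S_j$, Cauchy--Schwarz gives $|\mf{x}{y}-\mf{x}{y_j}|\leq\delta\|x\|$.
Hence every scalar weight $w$ satisfies
\begin{equation}
\label{eq.uniform}
|\widehat{T}w(x)-Tw(x)|\leq\delta\,\|w\|_\infty\|x\|
\qquad\forall\,x\in\mathbb{R}^d.
\end{equation}

Fix $\eta>0$, take $\lambda$ and $q$ from Lemma~\ref{lem.integral}, and put $C:=\max_i\|q_i\|_\infty$.
Let $w$ be any of the $n+1$ weights
\[
C,\quad q_1+C,\quad\ldots,\quad q_n+C.
\]
Since $w\geq0$, the function $\widehat{T}w$ is convex and positively homogeneous.
Also, $Tw$ equals $C\lambda\|\cdot\|$ or $h_i+C\lambda\|\cdot\|$, so it is positively homogeneous and smooth away from the origin.
By~\eqref{eq.uniform} and Lemma~\ref{lem.convex}, we may choose $\delta$ so small that $\|\widehat{T}w-Tw\|_{\Lip}\leq\eta$ for all $n+1$ weights.
Subtracting then gives $\|\widehat{T}q_i-h_i\|_{\Lip}\leq2\eta$ for each $i$.

Put $f:=\widehat{T}q$.
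Then $f^\downarrow=L\circ\Phi$, where $\Phi$ has templates $y_1,\ldots,y_m$ and the $j$th column of $L$ is $\int_{S_j}q\,d\omega\in\mathbb{R}^n$.
The error $e:=f-h$ is $G$-invariant with $\|e\|_{\Lip}\leq\rho:=2\eta\sqrt{n}$, and so
\[
\|e(x)-e(x')\|=\min_{g\in G}\|e(x)-e(gx')\|\leq\rho\cdot\dq{x}{x'}.
\]
Provided $\rho<\alpha(h^\downarrow)$, the triangle inequality yields
\[
\dist(L\circ\Phi)\leq\frac{\beta(h^\downarrow)+\rho}{\alpha(h^\downarrow)-\rho}.
\]
As $\eta\to0$, the right-hand side tends to $\dist(h^\downarrow)=c_2(\mathbb{R}^d/G)$.
\end{proof}

\subsection{Roadmap}

Sections~\ref{sec.convex} and~\ref{sec.integral} prove Lemmas~\ref{lem.convex} and~\ref{lem.integral}, which completes the proof of Theorem~\ref{thm.main}.
Section~\ref{sec.complex} treats complex phase retrieval.

\section{Difference quotients and proof of Lemma~\ref{lem.convex}}
\label{sec.convex}

Uniform closeness controls difference quotients over long steps.
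For a convex function, a short step is in turn controlled by a long step in the same direction.

\begin{proof}[Proof of Lemma~\ref{lem.convex}]
Since $\nabla p$ is uniformly continuous on the shell $\{z:\frac12\leq\|z\|\leq\frac32\}$, there exists $t\in(0,\frac12]$ such that $\|\nabla p(z)-\nabla p(z')\|\leq\eta/2$ whenever $z$ and $z'$ lie in the shell and $\|z-z'\|\leq t$.
Put $\gamma:=\eta t/6$, let $f$ satisfy the hypotheses, and write $e:=f-p$.

Fix unit vectors $x$ and $v$, and for $s>0$, abbreviate
\[
\Delta_s\varphi:=\frac{\varphi(x+sv)-\varphi(x)}{s}.
\]
If $s\geq t$, the assumed bound on $e$ gives
\[
\Delta_se\leq\frac{\gamma(1+s)+\gamma}{s}\leq\frac{3\gamma}{t}=\frac{\eta}{2}.
\]
If $s<t$, then $\Delta_sf\leq\Delta_tf$ by convexity, while $\Delta_tp-\Delta_sp\leq\eta/2$ by the mean value theorem and the choice of $t$.
Therefore,
\[
\Delta_se\leq\Delta_tf-\Delta_sp=\Delta_te+(\Delta_tp-\Delta_sp)\leq\eta.
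\]

We have shown that $e(x')-e(x)\leq\eta\|x'-x\|$ for every unit vector $x$ and every $x'\in\mathbb{R}^d$.
By homogeneity, this holds for all $x\neq0$, and it holds for $x=0$ since $\gamma\leq\eta$.
Exchanging $x$ and $x'$ gives $\|e\|_{\Lip}\leq\eta$.
\end{proof}

\section{Two integrals and proof of Lemma~\ref{lem.integral}}
\label{sec.integral}

Both identities in Lemma~\ref{lem.integral} equate positively homogeneous functions, so it suffices to check them at a unit vector $x$.

\subsection{Planar rotations}

Here we need two of the Fourier coefficients that appear in the proof of Theorem~14 in~\cite{CIMW}.

\begin{proof}[Proof of Lemma~\ref{lem.integral} in case (a)]
Substitute $y=xe^{\mathrm{i}\theta}$.
Then $\mf{x}{y}$ is a $\frac{2\pi}{r}$-periodic function of $\theta$ that equals $\cos\theta$ for $|\theta|\leq\frac{\pi}{r}$.
For $k\in\{0,r\}$, it follows that
\[
\int_{S^1}y^k\,\mf{x}{y}\,d\omega(y)
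=x^k\cdot\frac{r}{2\pi}\int_{-\pi/r}^{\pi/r}\cos(k\theta)\cos\theta\,d\theta
=\begin{cases}
\lambda&\text{if }k=0,\\[2pt]
\lambda x^r/(r^2-1)&\text{if }k=r,
\end{cases}
\]
where $\lambda:=\frac{r}{\pi}\sin\frac{\pi}{r}>0$.
Thus $T1(x)=\lambda$, and $Tq(x)=h(x)$ for
\[
q(y):=\frac{1}{\lambda}\Big(\cos\tfrac{\pi}{2r},\ (r^2-1)\,y^r\sin\tfrac{\pi}{2r}\Big).
\qedhere
\]
\end{proof}

\subsection{Real phase retrieval}

In this case, $\mf{x}{y}=|\langle x,y\rangle|$, and $T$ is the \textit{cosine transform} of convex geometry.
Its action on quadratics is classical, as is the device of writing a signed transform as a difference of two convex ones; see Section~3.5 in~\cite{Schneider}, and~\cite{Bach} for the connection with ReLU networks.
For such networks, Siegel~\cite{Siegel} obtains rates for the simultaneous approximation of functions and their derivatives by means of discrepancy theory.
All we require is the following calculation.

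\begin{proof}[Proof of Lemma~\ref{lem.integral} in case (b)]
Work in an orthonormal basis whose first vector is $x$, and let $\xi$ be a standard Gaussian vector in $\mathbb{R}^d$.
Its coordinates are independent with mean $0$ and variance $1$, and $\mathbb{E}|\xi_1|^3=2\,\mathbb{E}|\xi_1|$.
Hence
\[
\mathbb{E}\big[\,|\xi_1|\,\xi\xi^\top\big]
=\mathbb{E}|\xi_1|\cdot\operatorname{diag}(2,1,\ldots,1)
=\mathbb{E}|\xi_1|\cdot(I+xx^\top).
\]
Since $\xi/\|\xi\|$ has law $\omega$ and is independent of $\|\xi\|$, dividing by $\mathbb{E}\|\xi\|^3$ gives
\[
\int_{S^{d-1}}yy^\top\,|\langle x,y\rangle|\,d\omega(y)=a\,(I+xx^\top),
\qquad
a:=\frac{\mathbb{E}|\xi_1|}{\mathbb{E}\|\xi\|^3}>0.
\]
Taking traces shows that $T1(x)=\lambda$, where $\lambda:=(d+1)a$.
Consequently, $Tq(x)=xx^\top=h(x)$ for
\[
q(y):=\frac{1}{\lambda}\big((d+1)\,yy^\top-I\big).
\qedhere
\]
\end{proof}

\section{Complex phase retrieval}
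\label{sec.complex}

Problem~6(a) in~\cite{CIMW} asks whether Theorem~\ref{thm.main} extends to all closed groups, and the numerical experiments in that paper single out $\mathbb{C}^2/S^1$ as a test case.
Our argument settles this case in every dimension.

\begin{theorem}
\label{thm.complex}
Let $G=S^1$ act on $\mathbb{C}^d\cong\mathbb{R}^{2d}$ by scalar multiplication, with $d\geq2$.
For every $\epsilon>0$, there are a max filter bank $\Phi\colon\mathbb{C}^d/G\to\mathbb{R}^m$ and a linear map $L\colon\mathbb{R}^m\to\mathbb{R}^{d^2}$ with $\dist(L\circ\Phi)\leq c_2(\mathbb{C}^d/G)+\epsilon$.
\end{theorem}

\begin{proof}
The map $h(x)=xx^*/\|x\|$ takes values in the $d^2$-dimensional real space of Hermitian matrices, is smooth away from the origin, and satisfies $\dist(h^\downarrow)=c_2(\mathbb{C}^d/G)=\sqrt{2}$; see Corollary~37 in~\cite{CIM} and Section~1.2.1 in~\cite{BDMQV}.
The proof of Theorem~\ref{thm.main}(a) and~(b) never used the finiteness of $G$, so it suffices to verify the conclusion of Lemma~\ref{lem.integral}.

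We have $\mf{x}{y}=|x^*y|$.
Repeat the previous calculation with independent complex Gaussian coordinates satisfying $\mathbb{E}|\xi_j|^2=1$.
Now $\mathbb{E}|\xi_1|^3=\Gamma(\frac52)=\frac32\Gamma(\frac32)=\frac32\,\mathbb{E}|\xi_1|$, so every unit vector $x$ satisfies
\[
\int_{S^{2d-1}}yy^*\,|x^*y|\,d\omega(y)=a\,\big(I+\tfrac12xx^*\big),
\qquad
a:=\frac{\mathbb{E}|\xi_1|}{\mathbb{E}\|\xi\|^3}>0.
\]
Taking traces gives $T1=\lambda\|\cdot\|$ with $\lambda:=(d+\frac12)a$, and then $Tq=h$ for $q(y):=\frac{1}{\lambda}\big((2d+1)\,yy^*-2I\big)$.
\end{proof}

\end{document}
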